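\documentclass{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\Ot}{\mathcal O_{\rm t}}
\newcommand{\e}{\varepsilon}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\bd}{\mathbf d}
\newcommand{\bj}{\mathbf j}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bz}{\mathbf z}
\allowdisplaybreaks

\begin{document}

\title[Degenerate magnetic wells]{Semiclassical spectral asymptotics for degenerate magnetic wells in dimension two: sharp remainders, miniwells and tunneling}
\author{Claude}
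\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the magnetic Schr\"odinger operator on a compact surface, with a positive magnetic field that is minimal along a closed curve. Under the hypotheses of Helffer and Kordyukov we obtain three terms of the groundstate energy with an optimal remainder, which proves their conjecture on miniwells. We reduce the bottom of the spectrum, to any order, to an ordinary differential operator on the curve, and show that all low-lying eigenvalues have multiplicity at most two. For symmetric miniwells we compute the exponentially small splitting, without any analyticity assumption. Finally, we prove a two-term formula for an arbitrary interior minimum set.
\end{abstract}

\keywords{magnetic Schr\"odinger operator, semiclassical limit, miniwells, tunneling}
\maketitle

\section{Preliminaries and main results}

Let $(M,g)$ be a compact connected oriented Riemannian surface with smooth nonempty boundary, and let $\mathbf A$ be a smooth real $1$-form on $M$. Write $d\mathbf A=b\,dx_g$. For $h>0$, we denote by $\lambda_0(H^h)\le\lambda_1(H^h)\le\dots$ the Dirichlet eigenvalues of
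\[
H^h=(ih\,d+\mathbf A)^*(ih\,d+\mathbf A).
\]
We use two hypotheses.
\begin{itemize}
\item[(A)] $b_0:=\min b>0$, and $\Sigma:=\{b=b_0\}$ does not meet $\partial M$.
\item[(B)] $\Sigma$ is a smooth simple closed curve $\gamma$, near which $b-b_0$ is comparable to $\dist(\cdot,\gamma)^2$.
\end{itemize}
Under (B), take positively oriented Fermi coordinates $(s,t)$, where $s\in\RR/L\ZZ$ is the arc length on $\gamma=\{t=0\}$. Then
\[
g=w^2ds^2+dt^2,\qquad w=1-\kappa t-\tfrac14Rt^2+\cO(t^3),
\]
where $\kappa(s)$ is the geodesic curvature of $\gamma$ and $R(s)$ is the scalar curvature of $M$ along $\gamma$. Put
\[
\beta_l(s)=\partial_t^lb(s,0),\qquad \mu_0=\min\beta_2>0,\qquad
\mu_2=\min\{\beta_2''(s):\beta_2(s)=\mu_0\}\ge0 .
\]

Helffer and Kordyukov \cite[Theorem 1.1]{HK2} proved under (A) and (B) that
\[
\lambda_0(H^h)=hb_0+h^2\frac{\mu_0}{4b_0}+\cO(h^{17/8}).
\]
When $\beta_2$ has a unique minimum point and $\mu_2>0$ (a nondegenerate miniwell), they found an upper bound with a third term and conjectured that it is sharp; see \cite[Section 4]{HK2} and \cite[Section 3]{HKs}. Our first result proves this conjecture, and needs neither uniqueness nor nondegeneracy.

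\begin{thm}\label{t:main}
Assume {\rm(A)} and {\rm(B)}. Then
\begin{equation}\label{e:main}
\lambda_0(H^h)=hb_0+h^2\frac{\mu_0}{4b_0}+h^{5/2}\frac{(\mu_0\mu_2)^{1/2}}{4b_0^{3/2}}+\cO(h^{8/3}),
\end{equation}
and the exponent $8/3$ is optimal. If $\mu_2>0$, the remainder is $\cO(h^3)$. If moreover $\beta_2$ has only one minimum point, then for each $j$ there is a complete expansion
\[
\lambda_j(H^h)\sim hb_0+h^2\frac{\mu_0}{4b_0}+h^{5/2}(2j+1)\frac{(\mu_0\mu_2)^{1/2}}{4b_0^{3/2}}+\sum_{l\ge6}c_{j,l}h^{l/2}.
\]
\end{thm}

Replacing $(h,\mathbf A)$ by $(h/b_0,\mathbf A/b_0)$ divides $H^h$ by $b_0^2$. So we take $b_0=1$ in the next two theorems and in all proofs.

Theorem \ref{t:main} comes from a reduction to $\gamma$. With $D_s=-i\partial_s$, put
\[
\alpha=\frac1L\int_\gamma\mathbf A,\qquad p=h^{1/2}\Big(D_s-\frac\alpha h\Big).
\]
A \emph{symbol} will be a polynomial in $\sigma$ with coefficients in $C^\infty(\gamma)$. Its Weyl quantization is defined by $\Op(F\sigma^l)=2^{-l}\sum_i\binom li p^iFp^{l-i}$. We also define, in $L^2(\gamma)$,
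\begin{equation}\label{e:L}
\cL^h=\tfrac12(p+h^{1/2}\omega)\beta_2(p+h^{1/2}\omega)+\tfrac14\beta_2+hW,
\qquad \omega=\frac{3\kappa}4-\frac{\beta_3}{4\beta_2},
\end{equation}
where
\[
W=\frac{\beta_4}{32}-\frac{\beta_3^2}{32\beta_2}-\frac{\kappa\beta_3}{24}-\frac{\kappa^2\beta_2}{16}-\frac{R\beta_2}{8}-\frac{3\beta_2^2}{32}-\frac{\beta_2''}{16}.
\]

\begin{thm}\label{t:eff}
Assume {\rm(A)}, {\rm(B)} and $b_0=1$, and fix $E_0>0$.
\begin{enumerate}
\item[(a)] For each $j$, $\lambda_j(H^h)=h+h^2\lambda_j(\cL^h)+\cO(h^{13/4})$.
\item[(b)] There are real symbols $k_0,k_1,\dots$ such that, for every $N\geq1$ and every sufficiently large integer $r$,
\[
\lambda_j(H^h)=h+h^2\lambda_j\Big(\sum_{l<N}h^{l/2}\Op(k_l)+h^{N/2}p^{2r}\Big)+\cO(h^{2+N/2}),
\]
uniformly over all $j$ with $\lambda_j(H^h)\le h+E_0h^2$.
\item[(c)] For small $h$, every eigenvalue of $H^h$ below $h+E_0h^2$ has multiplicity at most two. This bound is attained.
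\end{enumerate}
\end{thm}

For example, if $\beta_2$ is constant, then (a) reads
\[
\lambda_j(H^h)=h+\frac{\mu_0}4h^2+h^3\lambda_j\Big(\frac{\mu_0}2\big(D_s-\frac\alpha h+\omega\big)^2+W\Big)+\cO(h^{13/4}),
\]
and the coefficient of $h^3$ is a $2\pi$-periodic function of the flux $\alpha L/h$.

Symmetric miniwells produce eigenvalues that no expansion in powers of $h$ can separate. We treat them under the following hypothesis.
\begin{itemize}
\item[(C)] $\mu_2>0$, and $\beta_2$ has $n\ge2$ minimum points $s_1<\dots<s_n<s_{n+1}=s_1+L$. For each $i$, one of the two maps $(s,t)\mapsto(s_i\pm(s-s_1),t)$ preserves $g$ and $b$ near $\gamma$.
\end{itemize}
Define
\[
\varrho=\Big(\frac12-\frac{\mu_0}{2\beta_2}\Big)^{1/2},\quad
\nu=\frac12\Big(\frac{\mu_2}{\mu_0}\Big)^{1/2},\quad
S_i=\int_{s_i}^{s_{i+1}}\varrho\,ds,\quad S=\min_iS_i,
\]
\[
\omega_*=\omega+\Big(\frac\kappa2+\frac{\beta_3}{6\beta_2}\Big)\varrho^2,\qquad
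\Theta=\frac1h\int_\gamma\mathbf A-\int_\gamma\omega_*\,ds,
\]
and
\begin{equation}\label{e:Ci}
C_i=\varrho(\bar s)\exp\Big(\int_{s_i}^{\bar s}\frac{\nu\mu_0/\beta_2-\varrho'}{2\varrho}\,ds+\int_{\bar s}^{s_{i+1}}\frac{\nu\mu_0/\beta_2+\varrho'}{2\varrho}\,ds\Big).
\end{equation}
These integrals converge, and $C_i$ does not depend on $\bar s\in(s_i,s_{i+1})$. Finally, let
\[
t_i=\mu_0(\nu/\pi)^{1/2}\,C_i\,h^{9/4}e^{-S_i/\sqrt h}.
\]

\begin{thm}\label{t:tunnel}
Assume {\rm(A)}, {\rm(B)}, {\rm(C)} and $b_0=1$. Let $\mathcal T$ be the Hermitian form $-2\operatorname{Re}\big(e^{i\Theta/n}\sum_{l\in\ZZ/n\ZZ}t_lz_l\overline{z_{l+1}}\big)$ on $\mathbb C^n$. There is a number $\lambda_*(h)$ such that
\[
\lambda_j(H^h)=\lambda_*(h)+\lambda_j(\mathcal T)+\cO\big(h^{11/4}|\log h|\,e^{-S/\sqrt h}\big),\qquad 0\le j<n.
\]
In particular, for $n=2$ we have $\lambda_1(H^h)-\lambda_0(H^h)=2|t_1+e^{i\Theta}t_2|$ up to the same error.
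\end{thm}

For the first two terms, hypothesis (B) can be dropped altogether.

\begin{thm}\label{t:general}
Assume only {\rm(A)}. Then
\[
\lambda_0(H^h)=hb_0+\frac{h^2}{4b_0}\min_{x\in\Sigma}\Big(\operatorname{Tr}\sqrt{\operatorname{Hess}b(x)}\Big)^2+o(h^2).
\]
There is a smooth field for which the remainder is not $\cO(h^{2+\eta})$ for any $\eta>0$.
\end{thm}

Let us compare these results with earlier work. Nondegenerate point wells are treated in \cite{HM,HK1}. In the Euclidean plane, \cite{HK3,RV} reduce $H^h$ microlocally to a one-dimensional pseudodifferential operator. These reductions hold modulo $\cO(h^\infty)$, so they do not detect the splitting in Theorem \ref{t:tunnel}. Miniwells were introduced for electric potentials by Helffer and Sj\"ostrand \cite{HS5}. Deleporte \cite{D} studied them for Toeplitz operators. The last assertion of Theorem \ref{t:main} is a magnetic counterpart of his Theorem B. Theorem \ref{t:general} is a counterpart of his Melin-type Theorem A, which has a power remainder under a condition on the sublevel sets. An effective operator with flux along a magnetic step appears in \cite{FHKR}.

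The first purely magnetic tunneling formula is due to Bonnaillie-No\"el, H\'erau and Raymond \cite{BHR}, for a Neumann boundary. It was followed by results for magnetic steps \cite{FHK}, fields vanishing on a curve \cite{AA}, several symmetric wells \cite{HKS} and point wells \cite{FGMR}. We know of no earlier formula for a positive field that is minimal on a curve. In this case the band function of the model operator is constant, and the usual Agmon estimates, whose weakness is discussed in \cite{GRV}, give no control along $\gamma$ at the required scale. We replace them by Proposition \ref{p:weight}, which allows weights with arbitrarily large gradient. The formal part of our reduction is of the standard adiabatic type (see, e.g., \cite{DP}), and the interaction matrix is that of \cite{HS1}.

Section \ref{s:weights} contains the weighted estimates, and Section \ref{s:red} the reduction to $\gamma$. Theorems \ref{t:main} and \ref{t:eff} are proved in Section \ref{s:bounds}, Theorem \ref{t:tunnel} in Section \ref{s:mini}, and Theorem \ref{t:general} in Section \ref{s:general}.

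\section{Weighted estimates}\label{s:weights}

\subsection{Notation}
In this section we assume only (A). Put $\e=h^{1/2}$. Since $\partial M\ne\emptyset$, there is a global oriented orthonormal frame $(e_1,e_2)$. Let
\[
\cD=\e^{-1}(\Pi_1+i\Pi_2),\qquad \Pi_j=-ihe_j-\mathbf A(e_j).
\]
A change of frame multiplies $\cD$ on the left by a function of modulus one. The Bochner identity reads $h^{-1}H^h=\cD^*\cD+b$. We study the Dirichlet realizations of
\[
Q=\cD^*\cD+V,\qquad P=\e^{-2}Q,
\]
where $V\ge0$ is smooth and has zero set $\Sigma$. For $V=b-1$ we have $H^h=h+h^2P$. Other choices of $V$ are needed in Section \ref{s:mini}.

A \emph{weight} is a real function $\phi$, possibly depending on $\e$, with Lipschitz constant at most $\Lambda$. The number $\Lambda$ is fixed but arbitrary. We write $\|u\|_\phi=\|e^{\phi/\e}u\|_{L^2}$. All estimates are for small $\e$. The constants and the threshold for $\e$ may depend on $\Lambda$, but not on $\phi$. A family of functions is \emph{negligible} if all its $C^k$ norms are $\cO(e^{-c/\e})$ for every $c>0$.

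\subsection{The constant field}
On $\RR^2$ let $\pi_1=D_{z_1}+z_2/2$, $\pi_2=D_{z_2}-z_1/2$ and $a=\pi_1+i\pi_2$. Then
\begin{equation}\label{e:aa}
\pi_1^2+\pi_2^2=a^*a+1=aa^*-1 .
\end{equation}
For $m\ge0$ put $G_m=(aa^*+m)^{-1}$.

\begin{lem}\label{l:model}
Let $\psi$ be $\Lambda$-Lipschitz on $\RR^2$, let $|u|_\psi=\|e^\psi u\|$, and let $0\le m\le m_0$. Then $G_m$ is bounded for $|\cdot|_\psi$, and for $u,v\in C_c^\infty(\RR^2)$
\[
|u|_\psi+|v|_\psi+\sum_j\big(|\pi_ju|_\psi+|\pi_jv|_\psi\big)\le C\big(|u+a^*v|_\psi+|au-mv|_\psi\big).
\]
The bounds depend only on $\Lambda$ and $m_0$.
\end{lem}

\begin{proof}
By Mehler's formula, the kernel of $e^{-taa^*}$ has modulus
\[
\frac{e^{-t}}{4\pi\sinh t}\exp\Big(-\frac14|z-z'|^2\coth t\Big),
\]
and composition with $a$ multiplies this by at most $C|z-z'|\coth t$. By Schur's test, the weighted norms of $e^{-taa^*}$ and $e^{-taa^*}a$ are at most $Ce^{-2t}(\coth t)^{1/2}$. Integrating in $t$, we find that $G_m$ and $G_ma$ are bounded.

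Put $f_1=u+a^*v$ and $f_2=au-mv$. Then $v=G_m(af_1-f_2)$, which bounds $|v|_\psi$. Pairing $f_1$ with $e^{2\psi}u$ gives
\[
|u|_\psi^2\le|f_1|_\psi|u|_\psi+|v|_\psi\big(|f_2|_\psi+m|v|_\psi+2\Lambda|u|_\psi\big),
\]
which bounds $|u|_\psi$. So $|au|_\psi$ and $|a^*v|_\psi$ are bounded too. It remains to apply \eqref{e:aa} to $e^\psi u$ and $e^\psi v$.
\end{proof}

\subsection{The variable field}
Near an interior point $x_0$, choose coordinates $X$ centered at $x_0$ such that $d\mathbf A=dX_1\wedge dX_2$ and $e_j(x_0)=b(x_0)^{1/2}\partial_{X_j}$. In the variable $z=X/\e$, after a gauge transformation,
\begin{equation}\label{e:freeze}
\cD=b(x_0)^{1/2}a+c_1(\e z)\pi_1+c_2(\e z)\pi_2,
\end{equation}
with smooth $c_j$ vanishing at $0$. The adjoint has the same form, with $a^*$ in place of $a$ and an additional function of size $\cO(\e)$.

\begin{prop}\label{p:weight}
Let $\Omega$ be open with closure in the interior of $M$. For each $\Lambda$ there are $\Gamma\geq1$ and $C$ such that, with $V_\e=V+\Gamma\e^2$,
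\[
\|u\|_\phi+\|V_\e^{-1}\cD u\|_\phi\le C\|\e^2V_\e^{-1}(P+\Gamma)u\|_\phi
\]
for all weights $\phi$ and all $u\in C_c^\infty(\Omega)$.
\end{prop}

\begin{proof}
We first show that
\begin{equation}\label{e:system}
\|u\|_\phi+\|v\|_\phi\le C\big(\|u+\cD^*v\|_\phi+\|\cD u-Vv\|_\phi\big),\qquad u,v\in C_c^\infty(\Omega).
\end{equation}
Suppose that $u$ and $v$ are supported near some $x_0\in\overline\Omega$. Apply Lemma \ref{l:model} to $u$ and $b(x_0)^{1/2}v$, with $m=V(x_0)/b(x_0)$. If the neighborhood is small enough, independently of $\e$, then the errors coming from \eqref{e:freeze} and from $V-V(x_0)$ are absorbed by the left-hand side of that lemma. The general case follows by a fixed finite partition of unity, because the commutators are functions of size $\cO(\e)$.

Now take $v=V_\e^{-1}\cD u$. Then $\cD u-Vv=\Gamma\e^2v$ and
\[
u+\cD^*v=\e^2V_\e^{-1}(P+\Gamma)u+\cO\big(\e|dV|/V_\e\big)v .
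\]
Since $V\ge0$, we have $|dV|^2\le CV$ on $\overline\Omega$. Hence $\e|dV|/V_\e\le C\Gamma^{-1/2}$. Both error terms are absorbed in \eqref{e:system} if we choose $\Gamma$ large and then $\e$ small.
\end{proof}

\begin{cor}\label{c:decay}
The normalized eigenfunctions of $P$ with eigenvalues $E\le E_0$ are uniformly negligible outside any fixed neighborhood of $\Sigma$.
\end{cor}

\begin{proof}
Let $U$ be such an eigenfunction, let $\rho=\dist(\cdot,\Sigma)$, and let $\delta>0$ be small. Take $\chi\in C_c^\infty(\{\rho<4\delta\})$ equal to $1$ for $\rho\le3\delta$. Take a Lipschitz function $\tilde\chi$ equal to $0$ for $\rho\le2\delta$ and to $1$ for $\rho\ge3\delta$. We have
\[
\langle Q\tilde\chi U,\tilde\chi U\rangle=\e^2E\|\tilde\chi U\|^2+\e^2\||d\tilde\chi|U\|^2
\]
in the sense of forms, and $V\ge c>0$ on the support of $\tilde\chi$. Therefore
\begin{equation}\label{e:outer}
\|\tilde\chi U\|+\e^{-1}\|(ih\,d+\mathbf A)\tilde\chi U\|\le C\e\|U\|_{L^2(2\delta\le\rho\le3\delta)}.
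\end{equation}
Let $\phi=\Lambda\min((\rho-\delta)_+,\delta)$, which is constant for $\rho\ge2\delta$. By \eqref{e:outer}, $\|V_\e^{-1}[Q,\chi]U\|_\phi\le C\e\|\chi U\|_\phi$. Also $\e^2V_\e^{-1}$ is at most $1$, and is $\cO(\e^2)$ where $\phi\neq0$. Proposition \ref{p:weight} now gives $\|\chi U\|_\phi\le C+C\e\|\chi U\|_\phi$. With \eqref{e:outer}, we obtain $\|U\|_{L^2(\rho\ge2\delta)}\le Ce^{-\Lambda\delta/\e}$. Here $\Lambda$ is arbitrary, and elliptic estimates for the derivatives lose only powers of $\e$.
\end{proof}

\section{Reduction to the curve}\label{s:red}

\subsection{The rescaled operator}
We now assume (B) as well. Use the coordinate $y=\int_0^tbw\,dt$ in a small tube $\Omega=\{|y|<\delta\}$, and fix $\chi=\chi(y)\in C_c^\infty(\Omega)$, with $\chi\ge0$ and $\chi=1$ near $\gamma$. We require that
\[
V=v_2(s)y^2+v_3(s)y^3+v_4(s)y^4+\cO(y^5),\qquad v_2>0.
\]
We have $d\mathbf A=ds\wedge dy$. After a gauge transformation in $\Omega$, we may therefore take $\mathbf A=(\alpha-y)\,ds$.

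Put $y=\e\tau$ and $Z=\gamma\times\RR_\tau$. Multiplication by $(\e/b)^{1/2}$ identifies $L^2(\Omega,dx_g)$ with a subspace of $L^2(Z,ds\,d\tau)$. For the frame $(w^{-1}\partial_s,\partial_t)$ we get
\begin{equation}\label{e:D}
\cD=w^{-1}(p+\tau)+(bw-iw^{-1}y_s)\partial_\tau+\frac\e{2b}(b_t-iw^{-1}b_s),
\end{equation}
where subscripts denote derivatives in Fermi coordinates. Note that $y_s$ and $b_s$ are $\cO(y^2)$. We extend $V$ and the coefficients in \eqref{e:D} to functions of $(s,y)\in\gamma\times\RR$ that are bounded with all derivatives. Then $\cD$, $Q$ and $P$ act on $Z$.

On $Z$ we write $\pi_1=p+\tau$, $\pi_2=D_\tau$ and $a=\pi_1+i\pi_2$. In the variables $(s/\e,\tau)$ these are, up to a gauge, the operators of Lemma \ref{l:model}.

From here until the end of Section \ref{s:mini}, weights depend on $s$ only, unless stated otherwise. Let $\|u\|_{k,\phi}$ be the sum of the norms $\|Bu\|_\phi$ over all products $B$ of at most $k$ factors $p,\tau,D_\tau$. For functions on $\gamma$ we use only $p$.

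\begin{lem}\label{l:apriori}
For every $k$ and all $u\in C_c^\infty(\Omega)$, we have $\|u\|_{k,\phi}\le C\sum_{l\le2k}\|P^lu\|_\phi$.
\end{lem}

\begin{proof}
We have $V_\e\ge c\e^2\langle\tau\rangle^2$ on $\Omega$. Apply Proposition \ref{p:weight} with the weight $\phi(s)+k\e\log\langle\tau\rangle$. This gives
$\|\langle\tau\rangle^ku\|_\phi\le C\|\langle\tau\rangle^{k-2}(P+\Gamma)u\|_\phi$. By iteration, $\|\langle\tau\rangle^ku\|_\phi\le C\sum_{l\le k}\|P^lu\|_\phi$.

Cover $\Omega$ by unit squares in the variables $(s/\e,\tau)$. On each doubled square, after a gauge transformation, $\pi_1,\pi_2$ and $Q$ have coefficients bounded in $C^\infty$, and $Q$ is uniformly elliptic. The function $\langle\tau\rangle^ke^{\phi/\e}$ varies there by a bounded factor. Summing the interior elliptic estimates gives
\[
\|\langle\tau\rangle^k\pi_1^i\pi_2^ju\|_\phi\le C\big(\|\langle\tau\rangle^kQ^ku\|_\phi+\|\langle\tau\rangle^ku\|_\phi\big),\qquad i+j\le k.
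\]
Since $p=\pi_1-\tau$ and $Q=\e^2P$, the lemma follows.
\end{proof}

\subsection{A class of remainders}
Consider $\e$-dependent operators between the spaces $C^\infty(\gamma)$ and $\mathcal S(Z)$. We call $T$ \emph{tame} if for each $k$ there is $k'$ such that, for every $\Lambda$,
\[
\|Tu\|_{k,\phi}\le C\|u\|_{k',\phi},
\]
and if the same holds for $T^*$. We write $\Ot(\e^N)$ for $\e^N$ times a tame operator.

Sums and products of tame operators are tame. So are $p$, $\tau$, $D_\tau$ and multiplication by $F(s,\e\tau)$, for $F$ bounded with all derivatives. By Taylor's formula, $Q=a^*a+\Ot(\e)$, and $1-\chi=\Ot(\e^N)$ for all $N$. Tame operators are \emph{pseudolocal}: if $\chi_1(s)$ and $\chi_2(s)$ have disjoint supports, then $\|\chi_1T\chi_2u\|_{k,0}=\cO(e^{-c/\e})\|u\|_{k',0}$ for every $c$. To see this, take $\phi=\Lambda\dist(\cdot,\operatorname{supp}\chi_2)$.

Let $\mathcal H\subset L^2(\RR_x)$ be the space of polynomials times $\psi_0=\pi^{-1/4}e^{-x^2/2}$. For $\psi\in\mathcal H$, define $J_\psi:L^2(\gamma)\to L^2(Z)$ by $J_\psi f=\psi(\tau+p)f$, and put $J_0=J_{\psi_0}$. Expanding in Fourier series in $s$, we see that
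\begin{equation}\label{e:rules}
J_{\psi'}^*J_\psi=\langle\psi,\psi'\rangle,\quad \pi_1J_\psi=J_{x\psi},\quad \pi_2J_\psi=J_{D_x\psi},\quad \tau J_\psi=J_{x\psi}-J_\psi p,
\end{equation}
and that $J_0J_0^*$ is the orthogonal projection onto $\ker a$. Hence
\begin{equation}\label{e:res}
1=J_0J_0^*+G^\perp a^*a,\qquad G^\perp:=a^*G_0^2a,
\end{equation}
where $G_m=(aa^*+m)^{-1}$ now acts on $Z$.

\begin{lem}\label{l:tame}
The operators $J_\psi$ and $G^\perp$ are tame. For $F\in C^\infty(\gamma)$,
\begin{equation}\label{e:taylor}
FJ_\psi=\sum_{l<N}\frac{(-\e)^l}{l!}J_{D_x^l\psi}F^{(l)}+\Ot(\e^N).
\end{equation}
\end{lem}

\begin{proof}
Let $\eta$ be the Fourier variable dual to $\tau$. Consider functions $\rho(s,\eta)$ whose derivatives of all orders decay faster than any exponential in $\eta$, uniformly in $s$ and $\e$. Define
\[
\widehat{T_\rho f}(s,\eta)=\rho(s,\eta)(e^{i\eta p}f)(s)=\rho(s,\eta)e^{-i\alpha\eta/\e}f(s+\e\eta).
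\]
Since $|\phi(s+\e\eta)-\phi(s)|\le\Lambda\e|\eta|$, both $T_\rho$ and $T_\rho^*$ are bounded for $\|\cdot\|_\phi$. They are tame because
\[
pT_\rho=T_\rho p+T_{\e D_s\rho},\qquad D_\tau T_\rho=T_{\eta\rho},\qquad \tau T_\rho=T_{i\partial_\eta\rho}-T_\rho p .
\]
We have $J_\psi=T_{\hat\psi}$, and \eqref{e:taylor} is Taylor's formula for $F(s)$ at the point $s+\e\eta$.

The kernel of $G_m$ on $Z$ is the periodization of the planar kernel. So the Schur bound in Lemma \ref{l:model} shows that $G_m$ is bounded for $\|\cdot\|_\phi$. By \eqref{e:aa}, $\|a^*u\|_\phi\le C(\|au\|_\phi+\|u\|_\phi)$. Commuting factors, we deduce that $\|u\|_{k,\phi}$ is equivalent to $\sum_{i+j\le k}\|a^ip^ju\|_\phi$. Since $a^ip^jG_0=G_{2i}a^ip^j$, the operator $G_0$ is tame, and so is $G^\perp$.
\end{proof}

\subsection{Construction of the effective operator}

\begin{prop}\label{p:J}
There are real symbols $k_l$ with the following property. For $N\ge1$ put $K=\sum_{l<N}\e^l\Op(k_l)$. Then there is $J=J_0+\Ot(\e)$ such that
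\begin{gather}
J^*J=1+\Ot(\e^N),\qquad PJ=JK+\Ot(\e^N),\label{e:inter}\\
1-JJ^*=\e^N\sum_{l=0}^NT_lP^l\quad\text{with tame }T_l.\label{e:complete}
\end{gather}
The operator $J$ is a finite sum of terms $J_\psi B$, where $B$ is a differential operator in $p$ whose coefficients at $s$ depend only on $\e$ and on the germs of $g,b,V$ at that point.
\end{prop}

\begin{proof}
We use formal series in $\e$ whose coefficients are symbols with values in $\mathbb C$, in $\mathcal H$, or in the polynomial differential operators in $x$. They are multiplied by the Moyal product
\[
F\#G=FG+\frac\e{2i}(\partial_\sigma F\,\partial_sG-\partial_sF\,\partial_\sigma G)+\cdots .
\]
An $\mathcal H$-valued symbol is quantized by $\Op(\psi\otimes F)=J_\psi\Op(F)$.

By \eqref{e:rules} and \eqref{e:taylor}, composing $\Op(\bj)$ on the left with $\pi_1$, $\pi_2$ or $F(s,\e\tau)$ amounts to multiplying $\bj$ on the left by $x$, by $D_x$, or by the Taylor series in $\e$ of
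\begin{equation}\label{e:symb}
F\big(s-\e\xi,\e(x-\sigma)\big),
\end{equation}
respectively. In \eqref{e:symb}, polynomials in $(x,\xi)$ are Weyl quantized with $\xi\mapsto D_x$. Truncation at any order $N'$ leaves an error $\Ot(\e^{N'})$. In this way $\cD$ and $\e^{-2}V$ have symbols $\bd$ and $\bv$, and $Q$ has the self-adjoint symbol $\mathbf q=\bd^*\#\bd+\e^2\bv$. Its leading term is $a^*a$, where $a$ stands for $x+\partial_x$.

We solve $\mathbf q\#\bj=\bj\#\mathbf k$ with $\bj=\psi_0+\e\bj_1+\cdots$ and a scalar series $\mathbf k=\e\mathbf k_1+\cdots$. At order $l$ the equation is
\[
a^*a\,\bj_l=\mathbf k_l\psi_0+(\text{terms already known}).
\]
It has a unique solution with $\bj_l\perp\psi_0$, and this solution is local in $s$. Then $\mathbf n=\bj^*\#\bj=1+\cO(\e^2)$. Replace $\bj$ by $\bj\#\mathbf n^{-1/2}$ and $\mathbf k$ by $\mathbf n^{1/2}\#\mathbf k\#\mathbf n^{-1/2}$, with powers taken for the product $\#$. Now $\bj^*\#\bj=1$, we still have $\bj_1\perp\psi_0$, and
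\begin{equation}\label{e:k}
\mathbf k=(\bd\#\bj)^*\#(\bd\#\bj)+\e^2\,\bj^*\#\bv\#\bj .
\end{equation}
Since $a\psi_0=0$, this shows that $\mathbf k=\e^2k$ with a real series $k=\sum_{l\geq0}\e^lk_l$. Then $J=\sum_{l\le N+1}\e^l\Op(\bj_l)$ satisfies \eqref{e:inter}.

Let $X=1-JJ^*$. By \eqref{e:inter} and its adjoint, $J^*X$ and $[P,X]$ are $\Ot(\e^N)$. By \eqref{e:res}, $1=J_0J^*+\e^2G^\perp P+\e T$ with $T$ tame. Multiplying on the right by $X$ gives
\[
X=\e^2G^\perp XP+\e TX+\Ot(\e^N).
\]
Substituting this identity into itself $N-1$ times yields \eqref{e:complete}.
\end{proof}

\subsection{Computation of the coefficients}

\begin{lem}\label{l:coef}
We have
\begin{gather*}
k_0=v_2(\sigma^2+\tfrac12),\qquad k_1=3\kappa v_2\sigma-v_3(\sigma^3+\tfrac32\sigma),\\
k_2(s,0)=v_2\big(2\kappa^2-\tfrac38R+\tfrac18\beta_2\big)-\tfrac52\kappa v_3+\tfrac34v_4+\tfrac18v_2''-\tfrac18v_2^2 .
\end{gather*}
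\end{lem}

\begin{proof}
We write $\equiv$ for equality modulo $\e^3$.

\emph{Step 1.} We have $\bd^*\#\bd\#\bj=\e^2(\bj\#k-\bv\#\bj)$, and $a^*$ is injective. Hence $\bd\#\bj\equiv\e^2\bw$, where
\[
a^*\bw=(k_0-\bv_0)\psi_0,\qquad \bv_0=v_2(x-\sigma)^2 .
\]
Pairing with $\psi_0$ gives $k_0$. At $\sigma=0$ we get $\bw=-\frac12v_2x\psi_0$, so $\|\bw\|^2=v_2^2/8$.

Let $a^{-1}$ be the right inverse of $a$ on $\mathcal H$ with range orthogonal to $\psi_0$. Put $\bz=\bj-\e^2a^{-1}\bw$. Then $\bd\#\bz\equiv0$ and $\bz^*\#\bz\equiv1$. Since $\langle\bv_0\psi_0,a^{-1}\bw\rangle=-\|\bw\|^2$, formula \eqref{e:k} becomes
\begin{equation}\label{e:k2}
k\equiv\bz^*\#\bv\#\bz-\e^2\|\bw\|^2 .
\end{equation}

\emph{Step 2.} Regard $(s,\sigma)$ as parameters, put $\tau=x-\sigma$, and consider the Taylor series in $\e$ of the real operators
\[
\bd^\circ=b^{-1/2}w^{-1}(\sigma+\tau+bw^2\partial_\tau)b^{1/2},\qquad \bv^\circ=\e^{-2}V(s,\e\tau).
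\]
Let $\bz^\circ=\psi_0+\cdots$ be the real normalized formal solution of $\bd^\circ\bz^\circ=0$.

The terms of \eqref{e:symb} that are linear in $\xi$ are operators with imaginary coefficients. By \eqref{e:D}, modulo $\e^3$ the difference $\bd-\bd^\circ$ is therefore $\e^2$ times such an operator. The leading terms of $\bd$ and $\bz$ do not depend on $(s,\sigma)$, so the Moyal corrections in $\bd\#\bz$ and $\bz^*\#\bz$ are $\cO(\e^3)$. Comparing the equations at orders $1$ and $2$, we get $\bz_1=\bz_1^\circ$ and $\operatorname{Re}\bz_2=\bz_2^\circ$.

Likewise $\bv\equiv\bv^\circ+\frac12\e^2v_2''\xi^2(x-\sigma)^2$, up to imaginary terms of order at least $\e$. In \eqref{e:k2}, the Moyal corrections start at order $\e^2$ and are imaginary at that order. The expectation of $\xi^2x^2$ in the state $\psi_0$ is $1/4$. As $k$ is real, we obtain
\begin{equation}\label{e:k3}
k\equiv v_2M_2+\e v_3M_3+\e^2v_4M_4+\tfrac14\e^2v_2''(\sigma^2+\tfrac12)-\e^2\|\bw\|^2,
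\end{equation}
where $M_l=\int\tau^l(\bz^\circ)^2d\tau$.

\emph{Step 3.} The function $u=b^{1/2}\bz^\circ$ solves $(\sigma+\tau+bw^2\partial_\tau)u=0$. Multiply this equation by $\tau^lu/b$ and integrate by parts:
\[
M_{l+1}+\sigma M_l=\int\big(\tfrac l2bw^2\tau^{l-1}+\e w_t\tau^l\big)(\bz^\circ)^2\,d\tau .
\]
From
\begin{equation}\label{e:y}
y=t-\tfrac12\kappa t^2+\tfrac1{12}(2\beta_2-R)t^3+\cO(t^4)
\end{equation}
we get $bw^2=1-2\kappa y+\frac12(\beta_2-R)y^2+\cO(y^3)$ and $w_t=-\kappa-\frac12Ry+\cO(y^2)$. Thus $M_0=1$ and
\[
\Big(1+\frac{\e^2}4\big((l+2)R-l\beta_2\big)\Big)M_{l+1}\equiv-\big(\sigma+(l+1)\e\kappa\big)M_l+\frac l2M_{l-1}.
\]
It follows that $M_2=\sigma^2+\frac12+3\e\kappa\sigma+\cO(\e^2)$ and $M_3=-\sigma^3-\frac32\sigma+\cO(\e)$. At $\sigma=0$,
\[
M_2\equiv\tfrac12+\e^2\big(2\kappa^2-\tfrac38R+\tfrac18\beta_2\big),\quad M_3=-\tfrac52\e\kappa+\cO(\e^2),\quad M_4=\tfrac34+\cO(\e).
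\]
Inserting these values in \eqref{e:k3} proves the lemma.
\end{proof}

For general $V$ we define $K_0=pv_2p+\frac12v_2$ and
\begin{gather*}
\cL=(p+\e\omega)v_2(p+\e\omega)+\tfrac12v_2+\e^2W,\\
\omega=\frac{3\kappa}2-\frac{3v_3}{4v_2},\qquad W=k_2(\cdot,0)-v_2\omega^2-\frac{v_2''}4 .
\end{gather*}
Since $pv_2p=\Op(v_2\sigma^2+\frac14\e^2v_2'')$, Lemma \ref{l:coef} gives, for $N\ge3$,
\begin{equation}\label{e:KL}
K=\cL-\e\,pv_3p^2+\e^2pT+\Ot(\e^3)
\end{equation}
with $T$ tame. All terms here are differential operators. For $V=b-1$, inverting \eqref{e:y} gives
\[
v_2=\frac{\beta_2}2,\qquad v_3=\frac{\kappa\beta_2}2+\frac{\beta_3}6,\qquad
v_4=\frac{\beta_4}{24}+\frac{\kappa\beta_3}4+\frac{5\kappa^2\beta_2}8-\frac{\beta_2^2}6+\frac{R\beta_2}{12}.
\]
With these values, $\cL$ is the operator $\cL^h$ of \eqref{e:L}.

\section{Upper and lower bounds}\label{s:bounds}

\subsection{Comparison of eigenvalues}
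We prove parts (a) and (b) of Theorem \ref{t:eff} for general $V$. By \eqref{e:inter}, there is an integer $d=d(N)$ such that, for bounded $\lambda$ and $f\in C^\infty(\gamma)$,
\begin{equation}\label{e:up}
\langle(P-\lambda)\chi Jf,\chi Jf\rangle=\langle(K-\lambda)f,f\rangle+\cO(\e^N)\|f\|_{d,0}^2 .
\end{equation}

Conversely, let $\mathcal E$ be the spectral subspace of $P$ on $M$ for $[0,E_0]$. Its dimension is at most polynomial in $1/h$, since $\|(ih\,d+\mathbf A)u\|^2\ge\frac12h^2\|du\|^2-C\|u\|^2$. So Corollary \ref{c:decay} holds for all unit vectors $U\in\mathcal E$, and $P^l\chi U-\chi P^lU$ is negligible. Put $\iota=J^*\chi$. Lemma \ref{l:apriori} and Proposition \ref{p:J} give, for such $U$,
\begin{equation}\label{e:down}
\|\iota U\|_{k,0}\le C_k,\qquad \|\iota U\|=1+\cO(\e^N),\qquad \|K\iota U-\iota PU\|\le C\e^N .
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:eff}(b)]
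Take $r>d$ with $2r$ larger than the order of $K$. Then $\tilde K=K+\e^Np^{2r}$ is elliptic, self-adjoint and bounded below. Let $\lambda=\lambda_j(P)\le E_0$. By \eqref{e:down} and the min-max principle, $\lambda_j(\tilde K)\le\lambda+C\e^N$.

Since $r>d$, \eqref{e:up} implies
\[
\langle(P-\lambda)\chi Jf,\chi Jf\rangle\le\langle(\tilde K-\lambda+C'\e^N)f,f\rangle .
\]
If $\lambda_j(\tilde K)<\lambda-C'\e^N$, then $P-\lambda$ is negative definite on a space of dimension $j+1$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:eff}(a)]
Take $N=3$. Let $s_0$ be a minimum point of $v_2$, and put $E_*=v_2(s_0)/2$. The trial functions $e^{i\alpha s/h}F((s-s_0)/\sqrt\e)$, $F\in C_c^\infty(\RR)$, together with \eqref{e:up}, show that $\lambda_j(P)$ and $\lambda_j(\cL)$ are at most $E_*+C\e$.

Let $\mathcal F$ be either the span of the first $j+1$ eigenfunctions of $\cL$, or the image under $\iota$ of the corresponding space for $P$. Unit vectors $f\in\mathcal F$ satisfy $\|f\|_{k,0}\le C_k$, by ellipticity in the first case and by \eqref{e:down} in the second. Both $K$ and $\cL$ equal $K_0+\Ot(\e)$, and $K_0\ge E_*$. So all these eigenvalues are $E_*+\cO(\e)$, and $\|(K_0-E_*)f\|\le C\e$.

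This gives $\|pf\|\le C\e^{1/2}$. It also gives $\|p^2f\|\le C\e$. Indeed, with $F=v_2/2-E_*\ge0$, the cross term in $\|(K_0-E_*)f\|^2$ is
\[
2\operatorname{Re}\langle pv_2pf,Ff\rangle=2\int v_2F|pf|^2-\e^2\int(v_2F')'|f|^2\ge-C\e^2 .
\]
By \eqref{e:KL}, $\langle(K-\cL)f,f\rangle=\cO(\e^{5/2})$. Using the two spaces $\mathcal F$ in the min-max principle, with \eqref{e:up} and \eqref{e:down}, we get $\lambda_j(P)=\lambda_j(\cL)+\cO(\e^{5/2})$.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}
On any proper arc of $\gamma$, the operator $\cL$ is gauge equivalent to $\e^2D_sv_2D_s+v_2/2+\e^2W$. Suppose that all minimum points $s_i$ of $v_2$ are nondegenerate. The harmonic approximation (see \cite{HS1} or \cite[Chapters 3 and 4]{DS}) and the preceding proof give
\begin{equation}\label{e:harm}
\lambda_j(P)=E_*+\e\ell_j+\cO(\e^2).
\end{equation}
Here $\ell_0\le\ell_1\le\dots$ are the numbers $\frac12(2l+1)(v_2v_2'')^{1/2}(s_i)$, over all $i$ and all $l\ge0$. For $v_2=\beta_2/2$ this proves \eqref{e:main}, with remainder $\cO(h^3)$, when $\mu_2>0$.

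If $\mu_2=0$, then $\beta_2-\mu_0=\cO(|s-s_0|^4)$ at some point $s_0$. A trial function of width $\e^{1/3}$ gives $\lambda_0(\cL)\le E_*+C\e^{4/3}$. On the other hand, $\cL\ge E_*-C\e^2$. This proves \eqref{e:main}.

If $\beta_2-\mu_0$ is comparable to $|s-s_0|^4$ on all of $\gamma$, then the diamagnetic inequality and comparison with the quartic oscillator give $\lambda_0(\cL)\ge E_*+c\e^{4/3}$. Hence the exponent $8/3$ is optimal.

Finally, suppose that the minimum point $s_0$ is unique and nondegenerate. Remove $\alpha$ by a local gauge transformation and put $s=s_0+\e^{1/2}x$. Since $k_1(s_0,0)=0$, the series $\sum\e^l\Op(k_l)$ becomes
\[
E_*+\e\sum_{l\ge0}\e^{l/2}B_l,\qquad B_0=\frac{\mu_0}2D_x^2+\frac{\mu_2}8x^2,
\]
where $B_l$ has polynomial coefficients and parity $(-1)^l$. Each eigenvalue of $B_0$ is simple, so formal perturbation theory gives quasimodes $f$ of $K$ with error $\cO(\e^N)$ and bounded norms $\|f\|_{k,0}$. By parity, the formal eigenvalue contains only integer powers of $\e$. By \eqref{e:inter}, $\chi Jf$ is a quasimode of $P$ with the same error. By \eqref{e:harm}, the eigenvalue of $P$ that it approximates can only be $\lambda_j(P)$. \qed

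\subsection{Pointwise estimates and multiplicities}
The effective equation holds with an error that is small relative to the \emph{local} size of the solution, even where this size is exponentially small.

\begin{prop}\label{p:point}
Let $u\in C_c^\infty(\Omega)$ be normalized, and let $(P-E)u$ be negligible, with $|E|\le E_0$. Put $f=J^*u$ and $\cN=(|f|^2+|pf|^2)^{1/2}$. Then, for all $k$ and all weights $\phi$,
\begin{equation}\label{e:wt}
\|u\|_{k,\phi}+\|f\|_{k,\phi}+\e^{-N}\big(\|u-Jf\|_{k,\phi}+\|(K-E)f\|_{k,\phi}\big)\le C\|f\|_\phi .
\end{equation}
Moreover, at every point of $\gamma$ we have $\cN>0$ and
\begin{equation}\label{e:pt}
|p^kf|+\e^{-N}|p^k(K-E)f|\le C\cN .
\end{equation}
\end{prop}

\begin{proof}
The function $e^{\phi/\e}$ varies by a factor of at most $e^{\Lambda L/\e}$. Hence a negligible function has weighted norms $\cO(\e^\infty)\|u\|_\phi$, and $\|P^lu\|_\phi\le C\|u\|_\phi$. Lemma \ref{l:apriori} and Proposition \ref{p:J} bound the left-hand side of \eqref{e:wt} by $C\|u\|_\phi$. In particular $\|u\|_\phi\le\|J_0f\|_\phi+C\e\|u\|_\phi$, which proves \eqref{e:wt}.

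Let $|s-s_0|$ denote the distance on $\gamma$, and set
\[
\cN^*(s_0)=\max_se^{-\Lambda|s-s_0|/\e}\cN(s).
\]
For $\phi=-(\Lambda+1)|s-s_0|$ we have $\|f\|_\phi\le C\e^{1/2}\cN^*(s_0)$. We also have the Sobolev inequality $|F(s_0)|\le C\e^{-1/2}\|F\|_{1,\phi}$. So \eqref{e:wt} gives \eqref{e:pt} with $\cN^*$ in place of $\cN$. It follows that $|(v_2p^2+\frac12v_2-E)f|\le C_\Lambda\e\cN^*$. Hence, where $\cN>0$,
\[
\e|\cN'|\le|pf|+|p^2f|\le C_0\cN+C_\Lambda\e\cN^*,
\]
with $C_0$ independent of $\Lambda$. Fix $\Lambda=C_0+1$.

Since $f\ne0$, we have $\cN^*>0$. Suppose that the maximum defining $\cN^*(s_0)$ is attained at $s'\ne s_0$. The triangle inequality gives $\cN^*(s')=\cN(s')$. Thus $\e|\cN'(s')|<\Lambda\cN(s')$ for small $\e$. Moving $s'$ towards $s_0$ then increases $e^{-\Lambda|s'-s_0|/\e}\cN(s')$, a contradiction. Therefore $\cN=\cN^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:eff}(c)]
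By Corollary \ref{c:decay}, the proposition applies to $\chi U$, after normalization, for each eigenfunction $U$ in the given range. So for a fixed $s_0$, the linear map $U\mapsto(f(s_0),pf(s_0))\in\mathbb C^2$, with $f=\iota U$, is injective on each eigenspace.

Now take a radial field on a disc. If the groundstate were simple for all small $h$, its angular momentum would be constant by continuity. Since $\alpha\neq0$, this contradicts the bound $\|p\chi U\|\le C$.
\end{proof}

\section{Miniwells and tunneling}\label{s:mini}

We now prove Theorem \ref{t:tunnel}. Take $V=b-1$ and $N=4$, and take $\Omega$ so thin that the symmetries in (C) hold there. Let $d_i$ be the distance from $s_i$ on $\gamma$ for the length element $\varrho\,ds$.

\subsection{One-well states}
Choose a smooth function $\theta_1\ge0$ on $\gamma$ that is positive at $s_2,\dots,s_n$ and supported in $\bigcup_{l\ne1}\{d_l<S/8\}$. Let $P_1$ be the operator associated with $V+\theta_1(s)\chi(y)y^2$. It has a single miniwell. By \eqref{e:harm}, its lowest eigenvalue is
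\begin{equation}\label{e:E}
E=\tfrac14\mu_0+\tfrac12\e\nu\mu_0+\cO(\e^2).
\end{equation}
Let $u_1$ be its groundstate, multiplied by $\chi$ and normalized.

In our gauge, the translations in (C) commute with $P$ on $\Omega$. So do the reflections, when composed with complex conjugation. Transporting $\theta_1,P_1,u_1$ by these maps gives $\theta_i,P_i,u_i$ such that $(P_i-E)u_i$ is negligible, with the same $E$. Let $J_i$ be the operator of Proposition \ref{p:J} for $P_i$, and put $f_i=J_i^*u_i$. Proposition \ref{p:point} applies to these functions.

\begin{lem}\label{l:rough}
For all $k$ and $\eta>0$, we have $\|u_i\|_{k,d_i}+\|f_i\|_{k,d_i}=\cO(e^{\eta/\e})$.
\end{lem}

\begin{proof}
Let $\phi=(1-\delta')d_i$ with $0<\delta'<1$. Let $K_{0,i}$ be $K_0$ with $v_2$ replaced by $v_2+\theta_i$. By \eqref{e:wt} and \eqref{e:E}, $\|(K_{0,i}-\mu_0/4)f_i\|_\phi\le C\e\|f_i\|_\phi$. Pair with $e^{2\phi/\e}f_i$, take the real part, and use $v_2(\frac12-\varrho^2)=\mu_0/4$. This gives
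\[
\int\big(v_2(\varrho^2-\phi'^2)+\theta_i(\tfrac12-\phi'^2)\big)e^{2\phi/\e}|f_i|^2\,ds\le C\e\|f_i\|_\phi^2 .
\]
The bracket is nonnegative, and has a positive lower bound outside any neighborhood of $s_i$. Hence $\|f_i\|_\phi=\cO(e^{\eta/\e})$ for all $\eta>0$. Since $\delta'$ is arbitrary, the lemma follows from \eqref{e:wt}.
\end{proof}

\subsection{WKB asymptotics}
The set $\{d_i<7S/8\}$ is an arc on which $\theta_i=0$ and $d_i$ is smooth, with $d_i''(s_i)=\nu$. On this arc the transport equation
\begin{equation}\label{e:transport}
2d_i'A_i'+d_i''A_i=\frac{\nu\mu_0}{\beta_2}A_i,\qquad A_i(s_i)=1,
\end{equation}
has a unique smooth solution, which is positive. Put $\vartheta_i(s)=\int_{s_i}^s(\alpha/h-\omega_*)$.

\begin{lem}\label{l:wkb}
After multiplying $u_i$ by a constant of modulus one, we have, uniformly on $\{d_i\le4S/5\}$,
\[
f_i=\Big(\frac\nu{\pi\e}\Big)^{1/4}\Big(\frac{\mu_0}{\beta_2}\Big)^{1/2}A_ie^{i\vartheta_i-d_i/\e}\big(1+\cO(\e|\log\e|)\big),\qquad pf_i=(id_i'+\cO(\e))f_i .
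\]
\end{lem}

\begin{proof}
We drop the index and take $s_i=0$. By \eqref{e:pt} and \eqref{e:E}, we have $p^3f=-\varrho^2pf+\cO(\e)\cN$ on the arc. Note that $\omega_*=\omega+v_3\varrho^2/(2v_2)$. So \eqref{e:KL} and \eqref{e:pt} give
\[
(p+\e\omega_*)v_2(p+\e\omega_*)f+(\tfrac12v_2-E)f=\cO(\e^2)\cN .
\]
For $F=\beta_2^{1/2}e^{-i\vartheta}f$ this reads
\[
-\e^2F''+\Big(\varrho^2-\e\frac{\nu\mu_0}{\beta_2}\Big)F=\cO(\e^2)(|F|+\e|F'|).
\]
By \eqref{e:transport}, $F_0=Ae^{-d/\e}$ solves this equation with right-hand side $\cO(\e^2)F_0$. Hence $q=F/F_0$ satisfies
\begin{equation}\label{e:q}
|(F_0^2q')'|\le CF_0^2(|q|+\e|q'|).
\end{equation}

We treat $s\ge0$; the other side is the same. Let $d(s_*)=5S/6$, and put
\[
\psi=(d-4S/5)_+,\qquad \mathcal M=\max_{[0,s_*]}e^{-\psi/\e}(|q|+\e|q'|).
\]
By Lemma \ref{l:rough}, $e^{-\psi(s_*)/\e}|q'(s_*)|=\cO(e^{-c/\e})$ for some $c>0$. For $0\le s\le s'\le s_*$,
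\[
\frac{F_0(s')^2e^{\psi(s')/\e}}{F_0(s)^2e^{\psi(s)/\e}}\le Ce^{-(d(s')-d(s))/\e}\le Ce^{-c(s'^2-s^2)/\e}.
\]
Integrating \eqref{e:q} from $s$ to $s_*$, we therefore get
\[
e^{-\psi(s)/\e}|q'(s)|\le Ce^{-c/\e}+C\mathcal M\frac\e{s+\sqrt\e}.
\]
Since $\psi$ is nondecreasing, a second integration gives
\[
e^{-\psi(s)/\e}|q(s)-q(0)|\le Ce^{-c/\e}+C\mathcal M\e|\log\e| .
\]
Thus $\mathcal M\le2|q(0)|+Ce^{-c/\e}$. On $\{d\le4S/5\}$, we conclude that $q=q(0)(1+\cO(\e|\log\e|))$ and $q'=\cO(\e^{1/2})q(0)$, both up to $\cO(e^{-c/\e})$.

Finally, $\|f\|=1+\cO(\e^N)$, and $f$ is exponentially small outside this arc. Laplace's method gives $|q(0)|^2=\mu_0(\nu/\pi\e)^{1/2}(1+\cO(\e|\log\e|))$.
\end{proof}

\subsection{The interaction matrix}
\emph{Step 1.} Put $r_i=(P-E)u_i$ and $w_{ij}=\langle r_i,u_j\rangle$. Up to a negligible term, $r_i=-\theta_i\chi\tau^2u_i$, and $d_i\ge7S/8$ on the support of $\theta_i$. Let $\delta_\e=e^{-3S/(4\e)}$. By Lemma \ref{l:rough},
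\[
\|r_i\|=\cO(\delta_\e),\qquad \langle u_i,u_j\rangle=\cO(\delta_\e)\quad(i\ne j),\qquad w_{ii}=\cO(\delta_\e^2).
\]

Let $\mathcal P$ be the spectral projection of $P$ for its first $n$ eigenvalues. By \eqref{e:harm}, the other eigenvalues exceed $E+c\e$. Hence $\|(1-\mathcal P)u_i\|=\cO(\delta_\e/\e)$. So the $\mathcal Pu_i$ form a basis of the range of $\mathcal P$, with Gram matrix $1+\cO(\delta_\e)$, and
\[
\langle(P-E)\mathcal Pu_i,\mathcal Pu_j\rangle=w_{ij}-\langle r_i,(1-\mathcal P)u_j\rangle=w_{ij}+\cO(\delta_\e^2/\e).
\]
Therefore the numbers $\lambda_j(P)-E$, $j<n$, are the eigenvalues of the Hermitian matrix $(w_{ij})$, up to $\cO(\delta_\e^2/\e)$.

\emph{Step 2.} The points $s_l$ cut $\gamma$ into $n$ arcs, on which we measure length by $\varrho\,ds$. Let $\zeta_j(s)$ equal $1$ near $s_j$, decrease to $0$ within the middle thirds of the two adjacent arcs, and vanish beyond them. Then $\zeta_jr_j$ is negligible, and $\langle(1-\zeta_j)r_i,u_j\rangle=\cO(\delta_\e^2)$. So for $i\ne j$
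\[
w_{ij}=\langle[\zeta_j,P]u_i,u_j\rangle+\cO(\delta_\e^2).
\]
The commutator is a sum of two differential operators $B_I=\Ot(\e^{-2})$, one over the middle third of each adjacent arc $I$. On this third, $d_i+d_j>S$ unless $I$ joins $s_i$ to $s_j$ and has length $S$. By Lemma \ref{l:rough}, all other arcs contribute $\cO(e^{-(S+c)/\e})$ for some $c>0$.

\emph{Step 3.} Let $I$ join $s_i$ to $s_j$ and have length $S$. Then $d_i+d_j=S$ on $I$. Let $I'$ be the middle half of $I$, and put $\phi_l=d_l-\dist(\cdot,I')$ for $l=i,j$. Lemmas \ref{l:rough} and \ref{l:wkb} give $\|f_l\|_{\phi_l}\le C\e^{-1/4}$. By \eqref{e:wt},
\[
\langle B_Iu_i,u_j\rangle=\langle B_IJ_if_i,J_jf_j\rangle+\cO(\e^{3/2}e^{-S/\e}).
\]
Let $\tilde f_l$ be the product of $f_l$ with a fixed cutoff, supported in $I'$ and equal to $1$ near the middle third. By the last assertion of Proposition \ref{p:J}, $J_l\tilde f_l=J\tilde f_l$. By pseudolocality, the inner product on the right equals $\langle J^*[\zeta_j,P]J\tilde f_i,\tilde f_j\rangle$, up to $\cO(e^{-c/\e})$ for every $c$.

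By \eqref{e:rules} and \eqref{e:taylor}, $J^*\zeta_jJ$ is, modulo $\Ot(\e^N)$, a differential operator with scalar symbol $\zeta_j+\cO(\e)$. A commutator of such operators gains a factor $\e$. So \eqref{e:inter} gives
\[
J^*[\zeta_j,P]J=[J^*\zeta_jJ,K]+\Ot(\e^N)=i\e(\zeta_j'v_2p+pv_2\zeta_j')+\Ot(\e^2).
\]
The remainder contributes at most $C\e^2\|\tilde f_i\|_{k,d_i}\|\tilde f_j\|_{-d_i}=\cO(\e^{3/2}e^{-S/\e})$. By Lemma \ref{l:wkb}, the main term is
\[
-\mu_0\Big(\frac{\nu\e}\pi\Big)^{1/2}e^{-S/\e}\int_I\zeta_j'\,d_i'A_iA_je^{i(\vartheta_i-\vartheta_j)}\big(1+\cO(\e|\log\e|)\big)\,ds .
\]

Suppose that $I=[s_i,s_{i+1}]$ and $j=i+1$. Then $\int_I\zeta_j'=1$, and $d_i'A_iA_j=C_i$ by \eqref{e:transport} and \eqref{e:Ci}. Also $\vartheta_i-\vartheta_j$ is the constant $\Theta_i=\int_I(\alpha/h-\omega_*)$. Thus $I$ contributes
\[
-h^{-2}t_ie^{i\Theta_i}+\cO(\e^{3/2}|\log\e|e^{-S/\e})
\]
to $w_{i,i+1}$. The same formula shows that it contributes the complex conjugate to $w_{i+1,i}$.

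If $S_i>S$, then $h^{-2}t_i$ is smaller than the error and may be included as well. Since $\sum_i\Theta_i=\Theta$, conjugation by a diagonal unitary matrix replaces each $\Theta_i$ by $\Theta/n$. This proves Theorem \ref{t:tunnel}, with $\lambda_*(h)=h+h^2E$. \qed

\section{Arbitrary wells}\label{s:general}

We prove Theorem \ref{t:general}. Assume only (A), take $V=b-1$, and for $x\in\Sigma$ put $\mu(x)=\frac14(\operatorname{Tr}\sqrt{\operatorname{Hess}b(x)})^2$.

\subsection{The quadratic model}
We return to the operator $a=-i(2\partial_{\bar z}+z/2)$ on $\RR^2=\mathbb C$. Let $\Pi$ be the orthogonal projection onto its $L^2$ kernel, and let $\mathcal B=\mathcal S(\RR^2)\cap\ker a$. Let $\mathcal B_0$ consist of the holomorphic polynomials times $e^{-|z|^2/4}$. It is dense in $\mathcal B$.

Let $F\ge0$ be a polynomial of degree at most two, whose Hessian has eigenvalues $\ell,\ell'$. The Bargmann transform identifies $\mathcal B$ with $\mathcal S(\RR)$, and $\Pi F\Pi$ with the Weyl quantization of $F+\frac14\Delta F$; see, e.g., \cite[Section 2]{D}. After a translation and a rotation of phase space, this operator is
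\[
\min F+\tfrac14(\ell+\ell')+\tfrac12(\ell x^2+\ell'D_x^2).
\]
So the bottom of its spectrum is $\min F+\frac14(\sqrt\ell+\sqrt{\ell'})^2$. For $E$ below this number, $\Pi(F-E)$ maps $\mathcal B$ onto $\mathcal B$. This includes the case $\ell\ell'=0$.

\subsection{Upper bound}
Let $x_0\in\Sigma$, and use the coordinates of \eqref{e:freeze}. Then $\cD=a+\e\cD_1+\cdots$ and $\e^{-2}V=F+\cdots$, where $\cD_1$ has polynomial coefficients and $F(z)=\frac12\operatorname{Hess}b(x_0)(z,z)$.

Given $0\neq\varphi\in\mathcal B_0$, solve $a\varphi_1=-\cD_1\varphi$ among polynomials in $(z,\bar z)$ times $e^{-|z|^2/4}$. Multiply $\varphi+\e\varphi_1$ by a fixed cutoff near $x_0$. The resulting function $u$ satisfies $\|\cD u\|\le C\e^2\|u\|$. So its Rayleigh quotient for $P$ tends to $\langle F\varphi,\varphi\rangle/\|\varphi\|^2$. Hence $\limsup\lambda_0(P)\le\mu(x_0)$.

\subsection{Lower bound}
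Let $\lambda_0(P)\to E$ along a sequence $h\to0$; we pass to subsequences freely. Normalize a groundstate $U$ by $\max|U|=|U(x_h)|=1$. By Corollary \ref{c:decay}, $x_h\to x_0\in\Sigma$.

Use the coordinates $X$ at $x_0$, the variable $z=(X-X(x_h))/\e$, and the corresponding gauge. Then the coefficients of $\cD$ converge in $C^\infty_{\rm loc}$ to those of $a$. By elliptic regularity, $U$ converges in $C^\infty_{\rm loc}(\RR^2)$ to a function $u$ with $|u|\le1=|u(0)|$.

Apply Proposition \ref{p:weight} to $\chi U$, where now $\chi$ is an interior cutoff equal to $1$ near $\Sigma$, with $\phi=-\dist(\cdot,x_h)$. The commutator term is negligible, and we obtain
\begin{equation}\label{e:blow}
c\e\le\|\chi U\|_\phi+\|V_\e^{-1}\cD\chi U\|_\phi\le C\|\e^2V_\e^{-1}\|_\phi\le C'\e .
\end{equation}
Recall that $\sqrt V$ is Lipschitz near $\Sigma$. If $V(x_h)/\e^2\to\infty$, then $\e^2V_\e^{-1}\to0$ locally uniformly in $z$. The third member of \eqref{e:blow} would then be $o(\e)$, which is impossible. Hence $V(x_h)=\cO(\e^2)$ and $dV(x_h)=\cO(\e)$. So $\e^{-2}V$ converges locally uniformly to a polynomial $F\ge0$ of degree at most two, with Hessian $\operatorname{Hess}b(x_0)$.

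By \eqref{e:blow}, $\e^{-2}\cD U$ converges weakly in $L^2_{\rm loc}$ to some $v$ with $e^{-C|z|}v\in L^2$. In the limit, the eigenvalue equation gives
\[
au=0,\qquad a^*v=(E-F)u .
\]
Therefore $\langle u,(F-E)\varphi\rangle=0$ for $\varphi\in\mathcal B_0$. As $u$ is bounded, this extends to $\varphi\in\mathcal B$. Moreover, $\Pi u=u$ by the reproducing formula for the entire function $e^{|z|^2/4}u$. So $u$ is orthogonal to $\Pi(F-E)\mathcal B$. If $E<\mu(x_0)$, this space is all of $\mathcal B$, and then $u=0$. This contradicts $|u(0)|=1$. Thus $E\ge\min_\Sigma\mu$.

\subsection{There is no power remainder}
On the Euclidean disc of radius $1/2$, take
\[
b=1+(1+s)t^2+e^{-1/s^2}.
\]
Then $\Sigma=\{0\}$ and $\mu(0)=1/2$. Fix $0<\eta<1/3$. Apply Section \ref{s:red} on a flat cylinder, with $\alpha=0$, to a field satisfying (B) and equal to $1+(1+s)t^2$ near the origin. Let $f$ be a normalized bump function rescaled to $[-2h^\eta,-h^\eta]$. By \eqref{e:up}, the Rayleigh quotient of $\chi Jf$ for $P$ is at most
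\[
\tfrac12-\tfrac12h^\eta+\cO(h^{1-2\eta}+h^{1/2}).
\]
Since $J$ is tame, cutting off to $|s|\le3h^\eta$ changes this quotient by $\cO(h^\infty)$. In that strip, $e^{-1/s^2}$ is the curl of a potential of size $\cO(h^\infty)$. Hence, on the disc, $\lambda_0(H^h)\le h+\frac12h^2-\frac14h^{2+\eta}$ for small $h$. As $\eta$ can be arbitrarily small, the proof of Theorem \ref{t:general} is complete. \qed

\end{document}
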